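\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ALG}{ALG}
\newcommand{\reals}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}

\title{A Short Proof of the Reduction for\\ Submodular Maximization Under Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study submodular maximization over a matroid when the value oracle is
corrupted by persistent multiplicative noise. Bhawalkar, Cai, Feng, Liaw and
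Lin showed that one meta-algorithm carries every robust algorithm over to this
model with little loss. Their proof rests on a generalized basis exchange
theorem and three sampling lemmas for submodular functions. We give a short
proof that needs none of these. A single linear lower bound on the objective
reduces the problem to linear weights, which are handled by one greedy scan.
The algorithm, its parameters and its query complexity are unchanged, and the
guarantee improves. In particular, an inverse-logarithmic loss for non-monotone
objectives disappears.
\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns, and maximizing them under a
matroid constraint is a basic problem in combinatorial optimization. Most
algorithms for this problem assume exact function values. Hassidim and
Singer~\cite{HS17} introduced a model in which each value is multiplied by
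independent noise of mean one. The noise is \emph{persistent}, so nothing is
learned by repeating a query. For monotone objectives, they obtained a ratio
approaching $1-1/e$ under a large cardinality constraint, and Huang et
al.~\cite{HWYZ22} obtained a ratio approaching $(1-1/e)/2$ under a matroid
constraint.

Bhawalkar et al.~\cite{BCFLL25} then gave a general reduction, which also
covers non-monotone objectives. It reserves a random set $H$ of $h$ elements
from a basis of a rank-$r$ matroid. The objective $f(S)$ is replaced by a
surrogate, the average of $f(S\cup H')$ over the $t$-element subsets $H'$ of
$H$. The surrogate can be estimated despite the noise, so it can be passed to
any algorithm that tolerates small additive errors.

\paragraph{Main question.}
The heart of the analysis is a \emph{smoothing lemma}, which says that the
surrogate problem keeps most of the optimal value. The proof
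in~\cite{BCFLL25}, the only one we know of, makes room for $H$ using a theorem
of Donald and Tobey~\cite{DT91} that matches all $h$-element subsets of one
basis with those of another. Three sampling lemmas then bound the cost of
deleting and inserting random elements. We ask:
\begin{quote}
\emph{Does the reduction follow directly from the definitions of a submodular
function and a matroid?}
\end{quote}

\paragraph{Our contributions.}
We show that it does. List an optimal solution first and the rest of the basis
next, and give each element its marginal value in this order. The resulting
linear function lies below $f$, and it pays for both the deletions and the
insertions. A greedy scan makes room for $H$ and loses at most an $h/r$
fraction of the optimum in expectation. Inserting $H'$ loses at most a $t/r$
fraction, by linearity of expectation. We also control the sampling error and
the oracle noise together, in one Chernoff bound.

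This proves the main theorem of~\cite{BCFLL25} (their Theorem~3.4) for the same
algorithm and parameters, with smaller losses; see Table~\ref{tab:compare}.
Their loss $t/(h-t)$ does not decrease with the rank, whereas $t/r$ does. As a
result, their separate analysis of the unconstrained case is no longer needed.
The only non-elementary tool we use is Hoeffding's bound for sampling without
replacement, whose tail form is also used in~\cite{BCFLL25}. We include its
short proof in Appendix~\ref{app:facts}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\caption{The two analyses of the meta-algorithm. Losses are those of the
smoothing step, as fractions of the optimum.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Bhawalkar et al.~\cite{BCFLL25}} & \textbf{This paper}\\
\midrule
Making room for $H$ & Exchange theorem~\cite{DT91}, Lemmas A.1, A.2 & One greedy scan\\
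Inserting $H'$ & Lemma A.3 & Linearity of expectation\\
Estimating the surrogate & Two tail inequalities & One Chernoff bound\\
\midrule
Loss, monotone & $h/(r-h)$ & $h/r$\\
Loss, non-monotone & $h/(r-h)+t/(h-t)$ & $(h+t)/r$\\
Loss, unconstrained & $2h/(n-h)$, by a separate proof & The case $r=n$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Other related works.}
Averaging over subsets of a reserved set goes back to~\cite{HS17}. The random
surrogate and the meta-algorithm are due to~\cite{BCFLL25}. The linear lower
bound is Edmonds' greedy vector~\cite{Edm70}, and comparing independent sets
prefix by prefix is the classical analysis of the matroid greedy
algorithm~\cite{Rad57,Edm71}.

The closest precedent for our greedy scan is the ``remainder'' of Kleinberg and
Weinberg~\cite{KW12}, the heaviest part of an optimal basis that can be added
to a given independent set. They show that its weight is submodular in that set
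(Lemma~3 of the arXiv version). Our Lemma~\ref{lem:linear} could be deduced
from this and a sampling inequality of the kind in~\cite{FMV11}, but a direct
count is shorter. Our contribution is the observation that one linear function
reduces the whole smoothing lemma to this count. In a complementary direction,
Aggarwal~\cite{Agg26} proves that a Poisson-process algorithm tolerates bounded
adversarial errors.

\section{Preliminaries}

\paragraph{Submodular set function.}
The ground set $N$ has $n$ elements. For $f\colon 2^N\to\reals_{\ge0}$, write
$f_S(x)=f(S\cup\{x\})-f(S)$. Our objective $f$ has $f(\emptyset)=0$ and is
\emph{submodular}: $f_S(x)\ge f_T(x)$ whenever $S\subseteq T$ and $x\notin T$.
It is \emph{monotone} if all its marginal values are non-negative. We fix a
number $f_{\max}>0$ that bounds $f$ from above. For weights $w$ on elements,
$w(S)$ means $\sum_{x\in S}w(x)$. We write $X[k]$ for the family of $k$-element
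subsets of $X$, and $Y\sim X[k]$ for a uniformly random member.

\paragraph{Noisy value oracle.}
A query to $S$ returns $\tilde f(S)=\xi_S f(S)$. The multipliers $\xi_S$ are
drawn once, are independent, and have mean $1$. They are
\emph{$(\nu,b)$-sub-exponential}, meaning that
\begin{equation}\label{eq:subexp}
\E\big[e^{\lambda(\xi_S-1)}\big]\le e^{\nu^2\lambda^2/2}
\qquad\text{whenever } b|\lambda|\le1 .
\end{equation}
The parameter $b\ge0$ is called $\alpha$ in~\cite{BCFLL25}. We keep that letter
for approximation ratios.

\paragraph{Matroid constraints.}
A matroid $\cI\subseteq2^N$ is a non-empty, downward-closed family of
\emph{independent} sets with the \emph{augmentation property}: if $I,J\in\cI$
and $|I|<|J|$, then $I\cup\{x\}\in\cI$ for some $x\in J\setminus I$. Hence a
maximal independent subset of any set is also a largest one. A \emph{basis} is
a maximal independent subset of $N$, and its size is the \emph{rank} $r$. The
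\emph{contraction} by $H\in\cI$ is the matroid
\[
\cI_H=\{S\subseteq N\setminus H: S\cup H\in\cI\}
\]
on $N\setminus H$. Throughout, $O^*$ maximizes $f$ over $\cI$.

\section{A Short Analysis of Noisy Submodular Maximization}

We first recall the surrogate and the meta-algorithm of~\cite{BCFLL25}. We then
state the theorem and prove it through the smoothing lemma.

\subsection{Surrogate Function}

Let $K=\max\{2,8\nu^2\}$. Given $\eps>0$ and $\delta\in(0,1]$, take integers
$m,t,h$ as in~\cite{BCFLL25}:
\begin{equation}\label{eq:params}
m\ge K\,\frac{f_{\max}^2}{\eps^2}\Big(n+\ln\frac4\delta\Big),
\qquad t\ge\log_2(4m),\qquad h=t^2 .
\end{equation}
For $H\in N[h]$, draw $H_1,\dots,H_m$ uniformly from $H[t]$ without
replacement, independently of the noise. There are enough sets, since
$\binom ht\ge t^t\ge2^t\ge m$. For $S\subseteq N\setminus H$, the surrogate and
its estimate are
\[
F^{H,t}(S)=\E_{H'\sim H[t]}\big[f(S\cup H')\big],
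\qquad
\hat F^{H,t,m}(S)=\frac1m\sum_{i=1}^m\tilde f(S\cup H_i).
\]
It makes no difference below whether the samples are shared by all $S$ or drawn
separately for each $S$. As an average of the functions $S\mapsto f(S\cup H')$,
the surrogate is non-negative and submodular, and it is monotone if $f$ is.

\begin{lemma}\label{lem:conc}
Assume \eqref{eq:params} and $b\eps\le2\nu^2f_{\max}$. For each fixed $H$, with
probability at least $1-\delta$,
\[
\big|\hat F^{H,t,m}(S)-F^{H,t}(S)\big|\le\eps
\qquad\text{for all }S\subseteq N\setminus H .
\]
\end{lemma}

\begin{proof}
Rescale so that $f_{\max}=1$. Fix $S$, and put $\mu=F^{H,t}(S)$ and
$Y_i=f(S\cup H_i)\in[0,1]$. Then
\[
Z:=m\big(\hat F^{H,t,m}(S)-\mu\big)
=\sum_{i=1}^m(\xi_{S\cup H_i}-1)Y_i+\sum_{i=1}^m(Y_i-\mu).
\]
Let $\lambda=\pm4\eps/K$, so that $b|\lambda|\le8\nu^2/K\le1$. Given the
samples, the sets $S\cup H_i$ are distinct, so their multipliers are
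independent. Apply \eqref{eq:subexp} to the multipliers, and then Hoeffding's
bound (Lemma~\ref{lem:hoeffding}) to the samples:
\[
\E\big[e^{\lambda Z}\big]
\le e^{m\nu^2\lambda^2/2}\;\E\big[e^{\lambda\sum_i(Y_i-\mu)}\big]
\le e^{m\lambda^2(\nu^2/2+1/8)}
\le e^{m\lambda^2K/8}=e^{2m\eps^2/K}.
\]
By Markov's inequality, each of the events $Z>m\eps$ and $Z<-m\eps$ has
probability at most $e^{-2m\eps^2/K}\le e^{-n}\delta/4$. A union bound over the
two signs and the at most $2^n$ sets $S$ finishes the proof.
\end{proof}

\subsection{The Meta-Algorithm}

\begin{definition}[Robustness~\cite{BCFLL25}]
An algorithm $\cA$ is \emph{$\beta(\eps)$-robust with ratio $\alpha$}, where
$\alpha,\beta(\eps)\ge0$, if the following holds. Given a matroid $\mathcal J$
and an oracle that is within $\eps$ of a non-negative submodular function $g$
on every set, it returns $S\in\mathcal J$ with
\[
\E[g(S)]\ge\alpha\max_{T\in\mathcal J}g(T)-\beta(\eps).
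\]
\end{definition}

As in~\cite{BCFLL25}, this guarantee is used only for $g=F^{H,t}$, which need
not vanish on $\emptyset$, and $\mathcal J=\cI_H$. So if the input is monotone
or unconstrained, $\cA$ only has to handle instances of that kind. The
algorithm below requires $h\le r$.

\begin{algorithm}[ht]
\caption{The meta-algorithm of Bhawalkar et al.~\cite{BCFLL25}}
\label{alg:meta}
\DontPrintSemicolon
Fix any basis $B_0$ of $\cI$ and draw $H\sim B_0[h]$.\;
Run $\cA$ on $\cI_H$, answering its queries with $\hat F^{H,t,m}$. Call its output $S_H$.\;
Draw a fresh $H'\sim H[t]$ and return $\ALG=S_H\cup H'$.\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\eps>0$ satisfy $b\eps\le2\nu^2f_{\max}$, and assume \eqref{eq:params}
with $\delta=1/n$. Let $\cA$ be $\beta(\eps)$-robust with ratio $\alpha$ and
make $Q(\cA)$ queries. Then Algorithm~\ref{alg:meta} makes $m\cdot Q(\cA)$
queries to $\tilde f$ and returns an independent set with the following value.
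\begin{itemize}[leftmargin=1.5em,itemsep=2pt]
\item For every non-negative submodular $f$,\quad
$\E[f(\ALG)]\ge\alpha\big(1-\frac hr-\frac tr-\frac1n\big)f(O^*)-\beta(\eps)$.
\item If $f$ is also monotone,\quad
$\E[f(\ALG)]\ge\alpha\big(1-\frac hr-\frac1n\big)f(O^*)-\beta(\eps)$.
\end{itemize}
\end{theorem}

Theorem~3.4 of~\cite{BCFLL25} is this statement with $\frac hr$ and $\frac tr$
replaced by the larger quantities $\frac h{r-h}$ and $\frac t{h-t}$, so it
follows at once.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M_H=\max_{S\in\cI_H}F^{H,t}(S)$ be the optimum of the problem given to
$\cA$.

\begin{lemma}[Smoothing lemma]\label{lem:smoothing}
For $H\sim B_0[h]$,
\[
\E[M_H]\ \ge\ \Big(1-\frac hr\Big)f(O^*)
+\frac tr\Big(f(O^*\cup B_0)-f(O^*)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output lies in the independent set $S_H\cup H$, and each query of $\cA$
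costs $m$ noisy queries. Fix $H$, and let $p\ge1-1/n$ be the probability of the
event in Lemma~\ref{lem:conc}. This event depends only on the noise and the
samples $H_i$. When it occurs, the guarantee of $\cA$ applies; otherwise we use
$F^{H,t}\ge0$. Since $H'$ is drawn afresh,
\[
\E[f(\ALG)\mid H]=\E\big[F^{H,t}(S_H)\mid H\big]
\ge p\big(\alpha M_H-\beta(\eps)\big)
\ge\Big(1-\frac1n\Big)\alpha M_H-\beta(\eps).
\]
Average over $H$ and apply Lemma~\ref{lem:smoothing}. Its last term is at least
$-\frac tr f(O^*)$ because $f\ge0$, and it is at least $0$ if $f$ is monotone.
Both bounds now follow from $(1-x)(1-y)\ge1-x-y$ for $x,y\ge0$.
\end{proof}

To prove the smoothing lemma, we first make room for $H$ when the objective is
linear.

\begin{lemma}\label{lem:linear}
Let $O\in\cI$ carry non-negative weights $w$. For each $H\in B_0[h]$ there is a
set $O_H\subseteq O$ in $\cI_H$, such that
$\E_{H\sim B_0[h]}[w(O_H)]\ge(1-\frac hr)\,w(O)$.
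\end{lemma}

\begin{proof}
Sort the elements of $O$ by weight, $w_1\ge\dots\ge w_k\ge w_{k+1}:=0$, and let
$P_i$ consist of the first $i$ of them. Starting from $H$, scan $O\setminus H$
in this order and add each element that keeps the current set independent. The
added elements form $O_H\in\cI_H$.

Fix $i$. By augmentation, $P_i\cup C_i$ is a basis for some set
$C_i\subseteq B_0\setminus P_i$ of size $r-i$, which we choose without
reference to $H$. Both $H\cup(O_H\cap P_i)$ and $P_i\cup(H\cap C_i)$ are
independent subsets of $H\cup P_i$, and the first is a maximal one by
construction. Therefore
\[
h+|O_H\cap P_i|\ \ge\ i+|H\cap C_i| .
\]
Since $\E|H\cap C_i|=(r-i)\frac hr$, this gives
$\E|O_H\cap P_i|\ge(1-\frac hr)\,i$. Summing by parts,
\[
\E[w(O_H)]=\sum_{i=1}^k(w_i-w_{i+1})\,\E|O_H\cap P_i|
\ge\Big(1-\frac hr\Big)\sum_{i=1}^k(w_i-w_{i+1})\,i
=\Big(1-\frac hr\Big)w(O).\qedhere
\]
\end{proof}

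\begin{proof}[Proof of Lemma~\ref{lem:smoothing}]
Order $N$ with $O^*$ first, then $B_0\setminus O^*$, then everything else. Let
$L(x)$ be the set of elements before $x$, and put $w(x)=f_{L(x)}(x)$. By
telescoping and submodularity, every $X\subseteq N$ satisfies
\begin{equation}\label{eq:linear}
f(X)=\sum_{x\in X}f_{X\cap L(x)}(x)\ \ge\ w(X),
\end{equation}
with equality for the prefixes $O^*$ and $O^*\cup B_0$. For $x\in O^*$,
submodularity and optimality give
$w(x)\ge f(O^*)-f(O^*\setminus\{x\})\ge0$. Hence
\begin{equation}\label{eq:weights}
w(O^*)=f(O^*),\qquad
w(B_0)\ge w(B_0\setminus O^*)=f(O^*\cup B_0)-f(O^*).
\end{equation}
Take the sets $O_H$ from Lemma~\ref{lem:linear} with $O=O^*$, and let
$H'\sim H[t]$. The sets $O_H$ and $H'$ are disjoint, and each element of $B_0$
lies in $H'$ with probability $\frac hr\cdot\frac th=\frac tr$. So
by~\eqref{eq:linear},
\[
\E[M_H]\ \ge\ \E\big[f(O_H\cup H')\big]
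\ \ge\ \E[w(O_H)]+\E[w(H')]
\ \ge\ \Big(1-\frac hr\Big)w(O^*)+\frac tr\,w(B_0).
\]
Substituting \eqref{eq:weights} proves the lemma.
\end{proof}

\begin{remark}
Both losses in the smoothing lemma occur. Let $N$ be the disjoint union of two
$r$-element sets $O$ and $B_0$, and let the sets of size at most $r$ be
independent. For the monotone function $f(X)=|X\cap O|$ we have
$M_H=(1-\frac hr)f(O^*)$. For the directed cut function
$f(X)=|X\cap O|\cdot|B_0\setminus X|$ we have
$M_H=(1-\frac hr)(1-\frac tr)f(O^*)$. Thus the monotone factor $1-\frac hr$ is
exact, and the general factor $1-\frac hr-\frac tr$ is within $ht/r^2$ of the
best possible.
\end{remark}

\section{Consequences in Specific Settings}

The monotone, non-monotone and unconstrained settings now follow from one
calculation. We treat $\nu$ and $b$ as constants.

\begin{corollary}\label{cor:all}
Let $\eta\in(0,1)$ satisfy $b\eta\le2\nu^2$, and suppose that
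$r\ge\frac C\eta\ln^2\frac{2n}\eta$ for a sufficiently large constant $C$. If
$\cA$ is $O(n\eps)$-robust with ratio $\alpha$ for every $\eps>0$, then
Algorithm~\ref{alg:meta}, with $m$ polynomial in $n/\eta$, achieves
$\E[f(\ALG)]\ge(\alpha-O(\eta))f(O^*)$.
\end{corollary}

\begin{proof}
Discard the elements that lie in no independent set, and assume $f(O^*)>0$.
Submodularity gives $f(S)\le\sum_{x\in S}f(\{x\})\le nf(O^*)$, so we may take
$f_{\max}=nf(O^*)$ and $\eps=\eta f(O^*)/n$. The ratio $f_{\max}/\eps=n^2/\eta$
does not depend on $f$. The smallest parameters allowed by \eqref{eq:params}
with $\delta=1/n$ are $m=O(n^5/\eta^2)$ and $t\le h=O(\ln^2\frac{2n}\eta)$.
Then $\frac hr+\frac tr+\frac1n\le\eta$ and $\beta(\eps)=O(\eta)f(O^*)$. Apply
Theorem~\ref{thm:main}.
\end{proof}

The following two applications quote robustness results from~\cite{BCFLL25}.
These results play no part in the proofs above.

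\paragraph{Matroid constraints.}
Measured continuous greedy~\cite{FNS11} is $O(n\eps)$-robust with ratio $1-1/e$
for monotone functions and $1/e$ in general, up to an arbitrarily small
discretization error~\cite[Lemma~4.1]{BCFLL25}. Corollary~\ref{cor:all}
therefore gives the ratios $1-1/e-O(\eta)$ and $1/e-O(\eta)$ under noise. The
first is Theorem~4.2 of~\cite{BCFLL25}. The second removes the additional loss
of $1/\Theta(\log\frac n\eta)$ from their Theorem~4.3, under the same condition
on the rank.

\paragraph{Unconstrained maximization.}
Double greedy~\cite{BFNS15} is $O(n\eps)$-robust with ratio $1/2$ on
unconstrained instances~\cite[Lemma~4.4]{BCFLL25}. Corollary~\ref{cor:all} with
$r=n$ gives the ratio $1/2-O(\eta)$. This is their Theorem~4.5, obtained
without the two further lemmas of their Appendix~E.

\section{Conclusion and Future Work}

The smoothing step of the reduction needs only one linear lower bound on the
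objective and the augmentation property of the matroid. This shortens the proof
and determines the loss of that step to first order. Our argument concerns
expected values and assumes a robust base algorithm. It does not address the
questions in~\cite{BCFLL25} about high-probability guarantees for non-monotone
objectives, or about reductions that do not assume robustness.

\appendix
\section{A Useful Fact}\label{app:facts}

The following bound is classical. The two steps of the proof below are
Maclaurin's inequality and Hoeffding's lemma.

\begin{lemma}[Hoeffding~\cite{Hoe63}]\label{lem:hoeffding}
Let $Y_1,\dots,Y_m$ be drawn uniformly without replacement from a list
$a_1,\dots,a_\ell\in[0,1]$ with mean $\mu$. Then
$\E[e^{\lambda\sum_i(Y_i-\mu)}]\le e^{m\lambda^2/8}$ for every real $\lambda$.
\end{lemma}

\begin{proof}
Let $z_j=e^{\lambda(a_j-\mu)}$, and let $\bar z$ be their mean. The expectation
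is the average of $\prod_{j\in J}z_j$ over all $m$-element index sets $J$. As a
function of any two entries $x,y$, it has the form $c_0+c_1(x+y)+c_2xy$ with
$c_2\ge0$. So it does not decrease if we move entries $x<\bar z<y$ toward each
other, keeping their sum, until one equals $\bar z$. Finitely many such moves
make all entries equal, so the expectation is at most $\bar z^{\,m}$.

The function $\psi(\lambda)=\ln\bar z$ has $\psi(0)=\psi'(0)=0$. Its second
derivative is the variance of $a_j$ when $j$ is drawn with probability
proportional to $z_j$, which is at most $1/4$. Hence
$\psi(\lambda)\le\lambda^2/8$.
\end{proof}

\end{document}
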